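\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\begin{document}

\title[Weighted gradient inequalities]{Weighted gradient inequalities without the Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Carleman-type estimate
\[
\|e^{-\tau\ell}u^{\frac1q}f\|_q\le c_\tau\|e^{-\tau\ell}v^{\frac1p}\,\nabla f\|_p,
\quad f\in C^\infty_0(\R^n),
\]
of De Carli, Gorbachev and Tikhonov. Integration along rays takes the place of
Pitt's inequalities. The proof covers all exponents, gives an explicit constant,
and applies also to monotone Lipschitz phases $\ell$.
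\end{abstract}
\maketitle

\section{Introduction}

The aim of this note is to give an elementary proof of the main theorem of
L.~De Carli, D.~Gorbachev and S.~Tikhonov \cite{DGT}. That theorem provides
conditions on the rearrangements of two weights $u$, $v$ under which
\begin{equation}\label{e-main}
\|e^{-\tau\ell}u^{\frac1q}f\|_q\le c_\tau\|e^{-\tau\ell}v^{\frac1p}\,\nabla f\|_p,
\quad f\in C^\infty_0(\R^n).
\end{equation}
In this inequality $1<p,q<\infty$, $\tau\ge0$, and
$\ell(x)=\la\mathbf a,x\ra+b$ with $|\mathbf a|=1$ and $b\in\R$. For $\tau=0$ it
is a weighted Sobolev inequality. If $c_\tau$ stays bounded as $\tau\to\infty$,
it is a \textit{Carleman inequality}, and in \cite{DGT} it is applied to unique
continuation for $|\nabla f|\le V|f|$ and for first order systems.

A classical route to the case $\tau=0$ is to dominate $|f|$ by the Riesz
potential of $|\nabla f|$; see \cite{Maz}. For $p\le q$, the two-weight
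inequalities for this potential were characterized by E.~Sawyer \cite{Sawyer}.
H.~P.~Heinig \cite{Heinig} obtained conditions in terms of rearrangements from
weighted estimates for the Fourier transform, known as \textit{Pitt
inequalities}.

The proof in \cite{DGT}, the only one we know for the full theorem, extends
Heinig's method to $\tau>0$; see also \cite{G} for fractional gradients with
power weights. It inserts the $L^\gamma$ norm of the Fourier transform of
$e^{-\tau\ell}\nabla f$ between the two sides of \eqref{e-main}, and applies
general Pitt inequalities \cite{H,JS,M2} twice. These rest in turn on
interpolation estimates for the Fourier transform, such as that of \cite{JT},
and on the two-weight Hardy inequalities in both ranges of exponents.

We show that none of this theory has to be invoked. Our proof needs the
fundamental theorem of calculus, Fubini's theorem, and the inequalities of
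H\"older and Minkowski.

\subsection{Main results}

A weight is a measurable function on $\R^n$ with values in $[0,\infty]$, and
$0\cdot\infty=0$. We write $|E|$ for Lebesgue measure, $p'=\frac p{p-1}$, and
$\phi^*(s)=\inf\{\lambda\ge0\colon|\{\phi>\lambda\}|\le s\}$ for the
non-increasing rearrangement of $\phi\ge0$.

\begin{Thm}\label{T-main}
Let $n\ge1$, $1<p<\infty$, $1<\gamma\le q<\infty$ and $\tau\ge0$. If $\tau=0$,
let also $\frac1n<\frac1{\gamma'}$. Let $u$, $v$ be weights, and suppose that
$A_u(\tau)<\infty$, where
\begin{equation}\label{e-Au}
\begin{aligned}
A_u^q(0)&:=\sup_{s>0}s^{1-q(\frac1{\gamma'}-\frac1n)}u^*(s),\\
A_u^q(\tau)&:=\sup_{s>0}\int_0^su^*(t)\,dt\,
\Bigl(\int_0^{\frac1s}(t+\tau^n)^{-\frac{\gamma'}n}\,dt\Bigr)^{\frac q{\gamma'}},
\quad\tau>0.
\end{aligned}
\end{equation}

\textup{(a)} If $p\le\gamma$ and
\[
A_v^p:=\sup_{s>0}s^{\frac p{\gamma'}-1}(1/v)^*(s)<\infty,
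\]
then \eqref{e-main} holds with $c_\tau=CA_u(\tau)A_v$.

\textup{(b)} If $\gamma<p$, $\frac1r=\frac1\gamma-\frac1p$ and
\[
\tilde A_v^r:=\int_0^\infty s^{-\frac r\gamma-1}
\Bigl(\int_0^s(1/v)^*(t)^{\frac1{p-1}}\,dt\Bigr)^{\frac r{p'}}ds<\infty,
\]
then \eqref{e-main} holds with $c_\tau=CA_u(\tau)\tilde A_v$.

In both parts $C=32\gamma\sqrt n$ if $\tau>0$, and $C$ depends only on $q$,
$\gamma$, $n$ if $\tau=0$. In addition,
\begin{equation}\label{e-uniform}
A_u(\tau)\le\max(\tau^{-1},1)\,A_u(1),\quad\tau>0.
\end{equation}
\end{Thm}

\begin{Rem}
Theorem \ref{T-main} contains both parts of \cite[Theorem~1.1]{DGT}. The
statement there has three further restrictions, which we do not use:
$\gamma\ge p'$ in (a), $q<p$ in (b), and $\frac1{\gamma'}\le\frac1n+\frac1q$ for
$\tau=0$. When $p'<\gamma<2$, the Pitt inequality used for part (b) in the arXiv
version of \cite{DGT} can fail; see Remark~\ref{R-gap}. The proof below shows
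that the theorem is true in this range as well.
\end{Rem}

\begin{Rem}
The devices we use are classical. Lemma~\ref{L-level} starts from Sobolev's
integral representation over a cone (see \cite{Maz}), and then proves directly
what amounts to a special case of R.~O'Neil's rearrangement estimate for
convolutions \cite{ON}. Step~1 in Section~\ref{ss-proof} is the usual dyadic
argument for the Hardy inequality of B.~Muckenhoupt \cite{M1} and J.~S.~Bradley
\cite{Br}. Step~2 begins with the textbook proof of Hardy's inequality for power
weights. Related elementary treatments of Hardy inequalities and of sharp
Sobolev embeddings are in \cite{GP} and \cite{MP}. Our contribution is the
observation that integrating along rays on which $\ell$ decreases produces
exactly the kernel $(t+\tau^n)^{-1/n}$ of \eqref{e-Au}, which in \cite{DGT} comes
from the symbol $\xi-i\tau\mathbf a$.
\end{Rem}

\section{Proof of Theorem \ref{T-main}}

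We first estimate the level sets of $e^{-\tau\ell}|f|$. The weights $u$ and $v$
then enter one at a time.

\subsection{Preliminary results}

We recall the Hardy--Littlewood inequality: for measurable $\phi,\psi\ge0$ and
$E\subset\R^n$,
\begin{equation}\label{e-HL}
\int_E\phi\psi\,dx\le\int_0^{|E|}\phi^*\psi^*\,ds.
\end{equation}
Indeed, by Fubini's theorem the two sides are the integrals over $\alpha,\beta>0$
of $|E\cap\{\phi>\alpha\}\cap\{\psi>\beta\}|$ and of
$\min(|E|,|\{\phi>\alpha\}|,|\{\psi>\beta\}|)$, respectively.

Fix $f\in C_0^\infty(\R^n)$, and put $g=e^{-\tau\ell}|f|$ and
$h=e^{-\tau\ell}|\nabla f|$. For $s,t>0$ let
\[
k(t)=(t+\tau^n)^{-\frac1n},\qquad
H(t)=\sup_{|E|\le1/t}\int_Eh\,dx,\qquad
G(s)=8\sqrt n\int_0^skH\,dt.
\]
Both $k$ and $H$ are non-increasing, and $H\le\|h\|_1<\infty$.

\begin{Lemma}\label{L-level}
For every $s>0$ we have $|\{g>G(s)\}|\le1/s$.
\end{Lemma}

\begin{proof}
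Let $Q$ be the cube $[1,2]^n$ in an orthonormal basis whose first vector is
$\mathbf a$. For $y\in Q$ and $\rho\ge0$ we have $|y|\le2\sqrt n$ and
\begin{equation}\label{e-phase}
\ell(x)\ge\ell(x-\rho y)+\rho.
\end{equation}
Hence the identity $f(x)=\int_0^\infty\la\nabla f(x-\rho y),y\ra\,d\rho$ gives
\begin{equation}\label{e-ray}
g(x)\le2\sqrt n\int_0^\infty e^{-\tau\rho}\,h(x-\rho y)\,d\rho.
\end{equation}

Let $|E|=1/s$, and average \eqref{e-ray} over $(x,y)\in E\times Q$. The average
of $h(x-\rho y)$ is at most $sH(s)$, as we see by integrating first in $x$. It is
also at most $\rho^{-n}H(\rho^{-n})$, as we see by integrating first in $y$. Use
the first bound for $\rho<R:=s^{-1/n}$ and the second for $\rho>R$:
\[
\frac1{|E|}\int_Eg\,dx\le2\sqrt n\,\Bigl(sH(s)\int_0^Re^{-\tau\rho}\,d\rho
+\int_R^\infty\rho e^{-\tau\rho}H(\rho^{-n})\,\frac{d\rho}{\rho^{n+1}}\Bigr).
\]
With the convention $1/0=\infty$, we have
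\[
\rho e^{-\tau\rho}\le\int_0^\rho e^{-\tau z}\,dz\le\min(\rho,1/\tau)\le2k(\rho^{-n}).
\]
So the first term in parentheses is at most $2sk(s)H(s)\le2\int_0^skH\,dt$. The
second is at most $\frac2n\int_0^skH\,dt$, by the substitution $t=\rho^{-n}$.
Thus the average of $g$ over any set of measure $1/s$ is at most $G(s)$, and no
such set can lie inside $\{g>G(s)\}$.
\end{proof}

\subsection{Proof of Theorem \ref{T-main}}\label{ss-proof}

The bound \eqref{e-uniform} follows from $t+\tau^n\ge\min(\tau,1)^n(t+1)$. Let
\[
B=\sup_{s>0}\Bigl(\int_0^{1/s}u^*\,dt\Bigr)^{\frac1q}
\Bigl(\int_0^sk^{\gamma'}\,dt\Bigr)^{\frac1{\gamma'}}.
\]
If $\tau>0$, then $B=A_u(\tau)$. If $\tau=0$, then
$\delta:=\frac1{\gamma'}-\frac1n>0$, and integrating
$u^*(t)\le A_u^q(0)\,t^{q\delta-1}$ and $k(t)^{\gamma'}=t^{\gamma'\delta-1}$ gives
$B\le(q\delta)^{-1/q}(\gamma'\delta)^{-1/\gamma'}A_u(0)$. It therefore suffices to
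prove the two inequalities
\begin{equation}\label{e-two}
\|u^{\frac1q}g\|_q\le32\sqrt n\,B\,\|H\|_\gamma,\qquad
\|H\|_\gamma\le\gamma A\,\|v^{\frac1p}h\|_p,
\end{equation}
where $A=A_v$ in part (a), $A=\tilde A_v$ in part (b), and the norm of $H$ is
taken on $(0,\infty)$.

\smallbreak
\underline{Step~1.} \ We prove the first inequality. The function $G$ is finite,
continuous and non-decreasing, with $G(0+)=0$; note that $n>1$ when $\tau=0$. Let
$\Omega_j=\{g>2^j\}$, and consider only the integers $j$ for which
$|\Omega_j|>0$. If $j$ is one of them, so is $j-1$.

By Lemma~\ref{L-level}, $G(s)>2^j$ when $s>1/|\Omega_j|$, so we can choose
$s_j>0$ with $G(s_j)=2^j$. The intervals $I_j=(s_{j-1},s_j)$ are disjoint. The
lemma also gives $|\Omega_j|\le1/s_j$, and hence
$\int_{\Omega_j}u\,dx\le\int_0^{1/s_j}u^*\,dt$ by \eqref{e-HL}. By H\"older's
inequality,
\[
2^{j-1}=8\sqrt n\int_{I_j}kH\,dt\le
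8\sqrt n\,\Bigl(\int_0^{s_j}k^{\gamma'}\,dt\Bigr)^{\frac1{\gamma'}}\|H\|_{L^\gamma(I_j)}.
\]
Combining these two bounds, and then using $q\ge\gamma$, we obtain
\[
\int_{\R^n}g^qu\,dx\le\sum_j2^{(j+1)q}\int_{\Omega_j}u\,dx
\le(32\sqrt n\,B)^q\sum_j\|H\|_{L^\gamma(I_j)}^q
\le(32\sqrt n\,B)^q\|H\|_\gamma^q.
\]

\smallbreak
\underline{Step~2.} \ We prove the second inequality in \eqref{e-two}. We may
assume that $N:=\|v^{1/p}h\|_p<\infty$, so that $h=0$ a.e.\ on $\{v=\infty\}$.
Since $A<\infty$, we have $v>0$ a.e. Thus $h=(v^{1/p}h)\,v^{-1/p}$ a.e. Put
$F=(v^{1/p}h)^*$ and $\sigma=((1/v)^*)^{1/p}$. By \eqref{e-HL},
\[
H(t)\le\int_0^{1/t}F\sigma\,ds=\int_0^1\frac1t\,(F\sigma)\Bigl(\frac\theta t\Bigr)\,d\theta.
\]
Minkowski's inequality and the substitution $s=\theta/t$ give
\[
\|H\|_\gamma\le\int_0^1\theta^{-\frac1{\gamma'}}\,d\theta\,
\Bigl(\int_0^\infty\bigl(s^{\frac1{\gamma'}}F\sigma\bigr)^\gamma\,\frac{ds}s\Bigr)^{\frac1\gamma}
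=\gamma\,\|\varphi w\|_{L^\gamma(ds/s)},
\]
where $\varphi(s)=s^{\frac1p}F(s)$ and $w(s)=s^{\frac1{\gamma'}-\frac1p}\sigma(s)$.
Here $\|\varphi\|_{L^p(ds/s)}=\|F\|_p=N$. It remains to check that
$\|\varphi w\|_{L^\gamma(ds/s)}\le AN$.

\smallbreak
(a) By definition, $w\le A_v$. Since $F$ is non-increasing,
$\varphi(s)^p\le\int_0^sF^p\,dt\le N^p$. As $\gamma\ge p$, it follows that
\[
\int_0^\infty(\varphi w)^\gamma\,\frac{ds}s
\le A_v^\gamma N^{\gamma-p}\int_0^\infty\varphi^p\,\frac{ds}s=(A_vN)^\gamma.
\]

(b) Since $\sigma$ is non-increasing,
\[
w(s)=s^{-\frac1\gamma}\bigl(s\,\sigma(s)^{p'}\bigr)^{\frac1{p'}}
\le s^{-\frac1\gamma}\Bigl(\int_0^s(1/v)^*(t)^{\frac1{p-1}}\,dt\Bigr)^{\frac1{p'}}.
\]
Hence $\|w\|_{L^r(ds/s)}\le\tilde A_v$, and H\"older's inequality with
$\frac1\gamma=\frac1p+\frac1r$ gives
$\|\varphi w\|_{L^\gamma(ds/s)}\le\tilde A_vN$. The proof is complete. \qed

\subsection{Corollaries and remarks}

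The linearity of $\ell$ served only to obtain \eqref{e-phase}. This yields the
following extension.

\begin{Cor}
Let $\ell\colon\R^n\to\R$ be Lipschitz with constant $L$. Suppose that, for some
unit vector $\mathbf a$, we have $\ell(x+\rho\mathbf a)\ge\ell(x)+\rho$ for all
$x\in\R^n$ and $\rho\ge0$. Then Theorem~\textup{\ref{T-main}} holds for this
$\ell$, with $LC$ in place of $C$.
\end{Cor}

\begin{proof}
Necessarily $L\ge1$. In Lemma~\ref{L-level}, take for $Q$ a unit cube centered at
$m\mathbf a$, where $m=1+L\sqrt n/2$. For $y\in Q$ we have
$|y-m\mathbf a|\le\sqrt n/2$, and so
\[
\ell(x)-\ell(x-\rho y)\ge\rho m-\rho L\sqrt n/2=\rho,\qquad|y|\le2L\sqrt n.
\]
The rest of the proof is unchanged, with $G$ multiplied by $L$.
\end{proof}

\begin{Rem}\label{R-gap}
In part (b), the counterpart of Step~2 in the arXiv version of \cite{DGT} is the
Pitt inequality
\begin{equation}\label{e-pitt}
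\|\widehat\phi\,\|_\gamma\le C\tilde A_v\|v^{\frac1p}\phi\|_p,\quad\phi\in C_0^\infty(\R^n).
\end{equation}
J.~Rastegari and G.~Sinnamon \cite{RS} showed that the criterion from which it is
derived is not sufficient when $\gamma<2<p$; see also \cite{ST}. This failure
does occur under the hypotheses of the theorem.

Take $p=4$, $q=\gamma=\frac32$, $\tau=1$, $u=\chi_{[0,1]^n}$ and
$v=(1+|x|)^{4n}$. Then $A_u^q(1)\le\sup_{s>0}\min(s,1)s^{-1/2}=1$. Since
$v^{-1/3}$ is bounded and integrable, the inner integral in $\tilde A_v$ is
$O(\min(s,1))$, and $\tilde A_v<\infty$ because $p'<\gamma$. If \eqref{e-pitt}
held, it would extend by density to the Schwartz functions
$\phi_\lambda(x)=e^{-(1+i\lambda)|x|^2}$, $\lambda\in\R$. Its right-hand side
would not depend on $\lambda$, whereas
$\|\widehat{\phi_\lambda}\|_\gamma=c\,|1+i\lambda|^{n(\frac1\gamma-\frac12)}$ is
unbounded. Our proof is not affected, since \eqref{e-two} holds for every
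$\gamma>1$ allowed in Theorem~\ref{T-main}.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{Br} J.~S.~Bradley, \textit{Hardy inequalities with mixed norms},
Canad. Math. Bull. \textbf{21} (1978), 405--408.

\bibitem{DGT} L.~De Carli, D.~Gorbachev and S.~Tikhonov, \textit{Weighted
gradient inequalities and unique continuation problems}, Calc. Var. Partial
Differential Equations \textbf{59} (2020); arXiv:1804.03712. We refer to the
arXiv version.

\bibitem{GP} A.~Gogatishvili and L.~Pick, \textit{The two-weight Hardy
inequality: a new elementary and universal proof}, arXiv:2109.15011.

\bibitem{G} D.~V.~Gorbachev, \textit{Weighted Carleman inequality for fractional
gradient}, Chebyshevskii Sb. \textbf{23} (2022), no.~4, 152--156.

\bibitem{H} H.~P.~Heinig, \textit{Weighted norm inequalities for classes of
operators}, Indiana Univ. Math. J. \textbf{33} (1984), 573--582.

\bibitem{Heinig} H.~P.~Heinig, \textit{Weighted Sobolev inequalities for
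gradients}, in: Harmonic Analysis and Applications, Birkh\"auser, Boston, 2006,
17--23.

\bibitem{JT} M.~Jodeit and A.~Torchinsky, \textit{Inequalities for Fourier
transforms}, Studia Math. \textbf{37} (1971), 245--276.

\bibitem{JS} W.~B.~Jurkat and G.~Sampson, \textit{On rearrangement and weight
inequalities for the Fourier transform}, Indiana Univ. Math. J. \textbf{33}
(1984), 257--270.

\bibitem{MP} J.~Mal\'y and L.~Pick, \textit{An elementary proof of sharp Sobolev
embeddings}, Proc. Amer. Math. Soc. \textbf{130} (2002), 555--563.

\bibitem{Maz} V.~G.~Maz'ya, \textit{Sobolev Spaces}, Springer, Berlin, 1985.

\bibitem{M1} B.~Muckenhoupt, \textit{Hardy's inequality with weights},
Studia Math. \textbf{44} (1972), 31--38.

\bibitem{M2} B.~Muckenhoupt, \textit{Weighted norm inequalities for the Fourier
transform}, Trans. Amer. Math. Soc. \textbf{276} (1983), 729--742.

\bibitem{ON} R.~O'Neil, \textit{Convolution operators and $L(p,q)$ spaces},
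Duke Math. J. \textbf{30} (1963), 129--142.

\bibitem{RS} J.~Rastegari and G.~Sinnamon, \textit{Weighted Fourier inequalities
via rearrangements}, J. Fourier Anal. Appl. \textbf{24} (2018); arXiv:1608.02312.

\bibitem{ST} M.~Saucedo and S.~Tikhonov, \textit{The Fourier transform is an
extremizer of a class of bounded operators}, arXiv:2501.17505.

\bibitem{Sawyer} E.~T.~Sawyer, \textit{A characterization of two weight norm
inequalities for fractional and Poisson integrals}, Trans. Amer. Math. Soc.
\textbf{308} (1988), 533--545.

\end{thebibliography}

\end{document}
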